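\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[centering,textwidth=15cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}{Open Problem}

\newcommand{\Bond}{\textsc{Bond}}
\newcommand{\MB}{\textsc{MaxBond}}

\title{On Hamiltonian Bonds in Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bond in a connected graph $G=(V,E)$ has at most $|E|-|V|+2$ edges. It is called Hamiltonian if it attains this bound, that is, if both of its sides induce trees. In 1974, Jaeger conjectured that every cyclically $4$-edge-connected cubic graph has a Hamiltonian bond. We prove the weak form of this conjecture: there is a constant $k_0$ such that every cyclically $k_0$-edge-connected cubic graph has a Hamiltonian bond.

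The bond can be found in polynomial time, and it can be prescribed locally. We deduce that for cubic graphs of large cyclic edge-connectivity the Hamiltonian bonds span a facet of the bond polytope, and that almost all cubic graphs have a Hamiltonian bond.
\end{abstract}

\section{Introduction}

The maximum bond problem (\MB) asks for a largest cut both of whose sides are connected. Bonds are the circuits of the cographic matroid, so this problem is the dual of the longest cycle problem, and it has its own notion of Hamiltonicity.

Formally, let $G=(V,E)$ be a connected graph and $\emptyset\neq S\subsetneq V$. The cut $\delta(S)$ is a \emph{bond} if $G[S]$ and $G-S$ are connected. These two graphs then contain at least $|V|-2$ edges in total, and hence
\[
|\delta(S)|\le |E|-|V|+2 .
\]
Equality holds exactly if both of them are trees, in which case the bond is \emph{Hamiltonian}. For a cubic graph on $n$ nodes the bound is $\frac n2+2$. Graphs with a Hamiltonian bond are called \emph{dual Hamiltonian}, or \emph{Yutsis graphs} after their role in the quantum theory of angular momentum \cite{VBFM,AVBFM}.

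\MB{} admits no constant factor approximation unless $\mathrm{P}=\mathrm{NP}$ \cite{Duarte}, and it is NP-complete to decide whether a cubic graph has a Hamiltonian bond, see \cite{VBFM}. Ding, Dziobiak and Wu \cite{DDW} gave lower bounds on the largest bond in $3$-connected graphs. The polyhedral study of \MB{} was initiated by Chimani, Juhnke-Kubitzke and Nover \cite{CJN}, who introduced the bond polytope, found facets supported on edges and cycles, and pointed out how little is known about maximum bonds in general graphs. Kolman and Tiwary \cite{KT} continued this study for clique sums.

The central problem on Hamiltonian bonds (cf.\ \cite{Costalonga}) is a conjecture of Jaeger \cite{Jaeger} from 1974: \emph{every cyclically $4$-edge-connected cubic graph has a Hamiltonian bond.} For planar graphs this is, by duality, Whitney's theorem that $4$-connected triangulations are Hamiltonian \cite{Whitney}. Beyond the planar case, the closest general results that we know of control only one of the two sides. By work of Payan and Sakarovitch \cite{PS} and of Nedela, Seifrtov\'a and \v{S}koviera \cite{NSS}, every cyclically $4$-edge-connected cubic graph has an induced tree whose complement spans at most one edge. There are also extensive computations \cite{VBFM,AVBFM}. To our knowledge, Jaeger's statement was not known with any constant in place of $4$.

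In this paper we prove that there is such a constant.

\paragraph{Contribution and organization.}
Our main result is Theorem~\ref{thm:main}: \emph{there is a constant $k_0$ such that every cyclically $k_0$-edge-connected cubic graph has a Hamiltonian bond.} Our $k_0$ is enormous, and the conjecture with the constant $4$ remains open.

Section~\ref{sec:prelim} fixes notation and lists the standard results we use. In Section~\ref{sec:paths} we show that two disjoint induced trees can absorb any induced path whose first node is adjacent to both of them. Thus it suffices to find two \emph{sparse} induced trees that are well placed with respect to a $2$-factor.

In Section~\ref{sec:frames} we construct the local pieces of these trees. Joining the pieces of one tree destroys parts of the other, and we may not assume any expansion on large scales. Section~\ref{sec:cuts} provides two lemmas that overcome this difficulty. In Section~\ref{sec:main} we prove the main result, in a stronger form that allows us to prescribe the bond locally.

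In Section~\ref{sec:consequences} we obtain a facet of the bond polytope whose support is the whole graph, a polynomial time algorithm, and Hamiltonian bonds in random cubic graphs.

\paragraph{A note on related techniques.}
The plan of first building dominating structures and then connecting them is familiar from the packing of connected dominating sets \cite{CGK}. The sampling at different densities in Lemma~\ref{lem:frame} is in the spirit of work of K\"uhn and Osthus on induced subdivisions \cite{KO}. Statements like Lemma~\ref{lem:conflict}, with much better constants, follow from the topological results of Aharoni and Berger \cite{AB}; we include an elementary, algorithmic proof. The use of minimal dense sets in Lemma~\ref{lem:classes} goes back to Mader \cite{Mader}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple, while multigraphs may have loops and parallel edges. We identify a path with its node set, and call a node set \emph{connected} if it induces a connected graph. Two disjoint node sets are \emph{adjacent} if an edge joins them. The \emph{distance} between two node sets or edges is the length of a shortest path between them. For a node set $X$, we write $e(X)$ for the number of edges inside $X$ and $\delta(X)$ for the set of edges leaving $X$. A multigraph is \emph{$k$-edge-connected} if $|\delta(X)|\ge k$ for each non-empty proper subset $X$ of its nodes. In particular, this holds if it has only one node.

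A cut $\delta(X)$ in $G$ is \emph{cyclic} if both $G[X]$ and $G-X$ contain a cycle. A cubic graph is \emph{cyclically $k$-edge-connected} if each cyclic cut has at least $k$ edges. In a cubic graph, every cut with non-empty sides and at most one edge is cyclic. The following is well known.

\begin{obs}\label{obs:girth}
A cyclically $k$-edge-connected cubic graph $G$ on $n\ge 8$ nodes has girth at least $k$.
\end{obs}
\begin{proof}
Let $C$ be a shortest cycle and $g$ its length. Then $|\delta(C)|=g$, so we are done if $G-C$ contains a cycle. Otherwise $G-C$ is a non-empty forest, and counting its edges gives $n\le 2g-2$. Some node of this forest has two neighbors on $C$, whence $g\le \frac g2+2$. Thus $n\le 6$, a contradiction.
\end{proof}

\paragraph{Bond polytopes.}
The \emph{bond polytope} $\Bond(G)\subseteq\mathbb R^E$ is the convex hull of the origin and the incidence vectors of the bonds of $G$. It has dimension $|E|$ if $G$ is connected \cite[Theorem~3.2]{CJN}.

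\paragraph{Tools.}
Besides the max-flow min-cut theorem, we use the following results, all of which can be found in \cite{Schrijver}.
\begin{itemize}
\item Every bridgeless cubic graph has a $2$-factor (Petersen).
\item The edges of a graph of maximum degree $D$ can be partitioned into $D+1$ matchings (Vizing).
\item Every $2j$-edge-connected multigraph has $j$ edge-disjoint spanning trees (Tutte, Nash-Williams).
\item The unions of $j$ forests of a multigraph are the independent sets of a matroid.
\item Two matroids on a set $E_0$ with rank functions $r_1,r_2$ have a common independent set of size $\min_{X\subseteq E_0}\big(r_1(X)+r_2(E_0\setminus X)\big)$ (Edmonds).
\end{itemize}
We also need two probabilistic facts, see \cite{AS}. By Chernoff's bound, a sum of independent indicator variables with mean $\mu$ is at most $\mu/2$ with probability at most $\mathrm e^{-\mu/8}$. By the Lov\'asz Local Lemma, finitely many events can be avoided simultaneously if each has probability at most $1/(\mathrm e(d+1))$ and is mutually independent of all but at most $d$ of the others.

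\section{Tree Colorings}\label{sec:paths}

A \emph{tree coloring} of a graph colors some of its nodes red or blue, such that both color classes induce non-empty trees. Hamiltonian bonds correspond to tree colorings in which all nodes are colored. If an uncolored node has exactly one neighbor of color $c$, then giving it color $c$ yields a tree coloring again. An uncolored node with neighbors of both colors is a \emph{gate}.

\begin{lem}[Absorbing a path]\label{lem:path}
Consider a tree coloring of a cubic graph, and let $v_1,\dots,v_m$ be an induced path of uncolored nodes such that $v_1$ is a gate. Then $v_1,\dots,v_m$ can be colored such that the result is a tree coloring.
\end{lem}
\begin{proof}
If $m=1$, some color occurs exactly once among the three neighbors of $v_1$, and we are done. Let $m\ge2$, and call the initially colored nodes \emph{old}. We show by induction that for each $i<m$ and each color $c$, the tree coloring extends to $v_1,\dots,v_i$ such that $v_i$ has color $c$.

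For $i=1$ this holds because $v_1$ has exactly one old neighbor of each color. For $1<i<m$, the node $v_i$ has at most one old neighbor and no neighbor among $v_1,\dots,v_{i-2}$. If it has an old neighbor of color $c$, take an extension to $v_1,\dots,v_{i-1}$ in which $v_{i-1}$ has the other color. Otherwise take one in which $v_{i-1}$ has color $c$. In both cases $v_i$ now has exactly one neighbor of color $c$, and we give it this color.

Finally, $v_m$ has at most two old neighbors, so some color $c$ occurs at most once among them. For this $c$, the same rule allows us to color $v_m$.
\end{proof}

A gate remains a gate as long as it is uncolored. Hence a tree coloring extends to a Hamiltonian bond whenever its uncolored nodes can be partitioned into induced paths that start in gates.

Our construction of such a coloring makes heavy use of large girth. However, a standard counting argument shows that girth alone does not suffice.

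\begin{ex}
Let $H$ be a $3$-connected cubic graph of large girth, and replace each node of $K_{3,3}$ by a copy of $H$ minus a node. The result is a $3$-connected cubic graph of large girth. Suppose that it is partitioned into a red and a blue induced forest. Each of the six copies contains a cycle, and thus has at least two monochromatic components. Only nine edges run between the copies, so the whole graph has at least $12-9=3$ monochromatic components. Hence it has no Hamiltonian bond.~\hfill$\blacktriangleleft$
\end{ex}

\section{Frames and Zones}\label{sec:frames}

Throughout this section, $G$ is a cubic graph with a $2$-factor $F$, and $M$ is the complementary perfect matching. We select three kinds of subpaths of $F$. \emph{Cores} and \emph{links} are the material for the two trees, and \emph{anchors} supply the gates.

\begin{defi}
A \emph{frame of width $w$} is a family of pairwise disjoint subpaths of $F$, each of which is a red core, a blue core, a link, or an anchor, such that the following hold.
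\begin{enumerate}[(F1)]
\item No two cores and no two links are adjacent. Each link is adjacent to exactly two cores, and these have the same color. Each core is adjacent to at least four links.
\item Each anchor is joined to the other paths of the frame by exactly three edges of $M$. Two of them join its two end nodes to red cores, and the third joins an inner node to a blue core.
\item Each cycle of $F$ contains an anchor. Call the (possibly empty) path between two consecutive anchors a \emph{stretch}. Then each anchor and each stretch has at most $w$ nodes, and the two stretches next to an anchor together contain at most one core or link.
\end{enumerate}
\end{defi}

Cores and links lie in stretches, so they have at most $w$ nodes. By (F2) and (F3), every node of $G$ is within distance $3w$ of a red core and of a blue core.

\begin{lem}\label{lem:frame}
There is a constant $w\ge 3$ such that a frame of width $w$ exists whenever $G$ has girth at least $100w$.
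\end{lem}
\begin{proof}
Let $\kappa$ be a sufficiently large integer, and set $L=\kappa^{12}$, $\Lambda=\kappa^2L$, and $w=2L(\Lambda+2)$. Orient the cycles of $F$ and cut them into \emph{blocks}, which are paths with between $L$ and $2L$ nodes. Contracting all blocks in $G$ gives a graph $Q$ of girth at least $100\Lambda$. Two distinct blocks are \emph{matched} if an edge of $M$ joins them, and \emph{close} if they are at most $\Lambda$ steps apart in the cyclic order of blocks on a cycle of $F$. Each block is matched with between $L$ and $2L$ blocks, and is close to $2\Lambda$ blocks.

Independently, give each block at most one label: \emph{red} and \emph{blue} each with probability $p=\kappa^{-4}/L$, \emph{link} with probability $p_2=\kappa^5/L$, and \emph{anchor} with probability $p_3=\kappa^{11}/L$. There are three kinds of \emph{candidates}. A \emph{core candidate} is a block labeled red or blue. A \emph{link candidate} is labeled link and is matched with at least two core candidates. An \emph{anchor candidate} is labeled anchor and is matched with at least three core candidates. A given block is a link candidate or an anchor candidate with probability at most
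\[
q_2=p_2\binom{2L}{2}(2p)^2\le \frac{8}{\kappa^3L}
\qquad\text{or}\qquad
q_3=p_3\binom{2L}{3}(2p)^3\le \frac{11}{\kappa L},
\]
respectively. A block is \emph{lonely} if no core candidate or link candidate is close to it. We define:
\begin{itemize}
\item A \emph{core} is a lonely core candidate that is not matched with a core candidate. Its color is its label.
\item A \emph{link} is a lonely link candidate that is matched with exactly two candidates, which are cores of the same color.
\item An \emph{anchor block} is an anchor candidate that is matched with exactly three candidates, which are cores of colors red, blue, red in the order of their attachment along the block. Its \emph{anchor} is the subpath from the first to the third node of attachment.
\end{itemize}

We need one estimate twice. Fix a block $u$ and a set $S$ of two or three blocks matched with $u$. Condition on $u$ being labeled link or anchor, and on given labels red or blue for the members of $S$. A block outside $S\cup\{u\}$ \emph{interferes} if it is
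\begin{enumerate}[(a)]
\item a core candidate matched with a member of $S$, or
\item a candidate matched with $u$, or
\item a core candidate or link candidate close to a member of $S\cup\{u\}$.
\end{enumerate}
By the girth of $Q$, a block in the position described in (b) or (c) is not matched with any member of $S$. So the bounds $q_2$ and $q_3$ remain valid for it, and the conditional probability that some block interferes is at most
\begin{equation}\label{eq:interfere}
6L\cdot 2p+2L(2p+q_2+q_3)+8\Lambda(2p+q_2)=\mathcal O(1/\kappa)\le \tfrac12 .
\end{equation}
Again by the girth, no two members of $S$ are matched and no two members of $S\cup\{u\}$ are close. Hence, if no block interferes, then the members of $S$ are cores, they are the only candidates matched with $u$, and $u$ is lonely.

\emph{Many links.} Let $v$ be a core candidate. A \emph{partner} of $v$ is a lonely link candidate that is matched with exactly two candidates, namely $v$ and a core $v'$ having the same label as $v$. If $v$ is a core, its partners are links. Condition on the label of $v$, and let $u$ be matched with $v$. Summing over the choices of $v'$, which give disjoint events, we see from \eqref{eq:interfere} that $u$ is a partner with probability at least
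\[
\tfrac12(L-1)\,p\,p_2\ge \frac{\kappa}{4L}.
\]
This event depends only on the labels within distance $\Lambda+2$ of $u$ in $Q-v$. By the girth of $Q$, these events are independent for the different blocks $u$. The expected number of partners is at least $\kappa/4$.

\emph{Many anchors.} Summing over the choices of three blocks matched with a block $u$, we see from \eqref{eq:interfere} that $u$ is an anchor block with probability at least
\[
\tfrac12\binom L3p^3p_3\ge\frac1{20\kappa L}.
\]
This event depends only on the labels of $u$ and of the blocks reached from $u$ by paths in $Q$ of length at most $\Lambda+2$ that start with an edge of $M$. Thus these events are independent for any $\Lambda$ consecutive blocks, and the expected number of anchor blocks among them is at least $\kappa/20$.

For each block $v$ consider two bad events: that $v$ is a core candidate with fewer than four partners, and that the $\Lambda$ consecutive blocks starting at $v$ include fewer than two anchor blocks. By Chernoff's bound, each has probability at most $\mathrm e^{-\kappa/160}$. Both are determined by the labels of the blocks reached from $v$ in at most four moves, where a move leads to a matched or a close block. Hence each bad event is mutually independent of all but at most $2(2L+2\Lambda+1)^8$ others. This number is polynomial in $\kappa$, so by the Local Lemma some labeling avoids all bad events.

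For this labeling, (F1) and (F2) hold by construction; note that loneliness excludes edges of $F$ between cores and links. A stretch meets at most $\Lambda+2$ blocks. Two cores or links on the same cycle are separated, in either direction, by at least $\Lambda$ blocks and therefore by at least two anchors. This gives (F3).
\end{proof}

From now on $w$ is the constant of Lemma~\ref{lem:frame}, the girth of $G$ is at least $100w$, and a frame is fixed. We will have to overwrite the frame in some places, and we now define regions where this does little harm.

\begin{defi}
Let $K$ be a non-empty connected node set. Its \emph{zone} is obtained in three steps. First add all stretches that meet $K$, and all anchors that meet $K$ together with their two neighboring stretches. Then add all links adjacent to the resulting set. Finally add all cores adjacent to the set obtained so far.
\end{defi}

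The zone $Z$ of $K$ is connected and has at most $3w(1+3w)^2|K|\le48w^3|K|$ nodes. The construction and (F1) give the following properties.
\begin{enumerate}[(Z1)]
\item Each path of the frame is contained in $Z$ or disjoint from $Z$.
\item No core outside $Z$ is adjacent to $Z$. Every edge from a link outside $Z$ to $Z$ ends in a core.
\item If an anchor lies in $Z$, so do its two neighboring stretches. A stretch that is not contained in $Z$ meets $Z$ at most in a core or a link.
\end{enumerate}
A family of zones is \emph{scattered} if any two of them have distance at least $4w$, and $|Z|+3w$ is smaller than the girth of $G$ for each of its zones $Z$.

\begin{prop}[Completing a coloring]\label{prop:complete}
Fix a scattered family of zones. Consider a tree coloring in which the colored nodes are exactly those of all these zones, all cores, and some links. Assume that each core outside the zones has the color it has in the frame. Then the coloring extends to a Hamiltonian bond.
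\end{prop}
\begin{proof}
An anchor is \emph{spoiled} by a zone if it lies in this zone or is joined to it by an edge of $M$. An anchor that is not spoiled is \emph{intact}. Intact anchors are uncolored, and their three cores lie outside the zones. Color the inner nodes of all intact anchors blue. By (F2), this attaches pendant paths to the blue tree, so we still have a tree coloring. Moreover, both end nodes of each intact anchor are now gates.

We claim that if an anchor $N$ is spoiled but lies in no zone, then its two neighboring stretches meet no zone and its two neighboring anchors are intact. Let $e\in M$ join $N$ to a zone $Z$, let $S$ be a stretch next to $N$, and let $N'$ be the anchor on the other side of $S$. Suppose that a zone $Z'$ meets $S$ or spoils $N'$. Then $Z'$ has distance at most $3w+1$ from $Z$, so $Z'=Z$. But now $e$ lies on a cycle in $G[Z\cup N\cup S\cup N']$, a graph with at most $|Z|+3w$ nodes. This contradiction proves the claim.

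Let $P$ be a component of the graph obtained from $F$ by deleting the intact anchors. By the claim there are three cases.
\begin{enumerate}[(i)]
\item $P$ is a single stretch. By (Z3) and (F3), either all of $P$ is colored, or its colored nodes form at most one core or link.
\item $P$ consists of one spoiled anchor and its two neighboring stretches, and meets no zone. By (F3), its colored nodes form at most one core or link.
\item $P$ contains anchors, and all of them lie in zones. By (Z3), all of $P$ is colored.
\end{enumerate}
Thus, unless $P$ is entirely colored, it is a path with at most $3w$ nodes that runs between two gates and whose colored nodes are consecutive. Consequently, the uncolored nodes of $G$ are partitioned into subpaths of $F$ with at most $3w+2$ nodes, each having a gate as an end node. These paths are induced because of the girth, and we apply Lemma~\ref{lem:path} to them one after the other.
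\end{proof}

\section{Spanning Trees and Small Cuts}\label{sec:cuts}

We will connect the cores through monochromatic zones. The first lemma of this section lets us choose these zones far apart, and later lets us distribute them among the two colors.

\begin{lem}\label{lem:conflict}
Let $D,\tau$ be positive integers, and let $H_1$ and $H_2$ be disjoint $2^{D+2}\tau$-edge-connected multigraphs. Suppose that some pairs of edges of $H_1\cup H_2$ are in \emph{conflict}, each edge with at most $D$ others. Then there is a conflict-free edge set that contains $\tau$ edge-disjoint spanning trees of $H_1$ and $\tau$ edge-disjoint spanning trees of $H_2$.
\end{lem}
\begin{proof}
A \emph{base} is the union of a spanning tree of $H_1$ and one of $H_2$. There are $2^{D+1}\tau$ disjoint bases. By Vizing's theorem, the conflicts can be split into $D+1$ families of disjoint pairs. Hence it suffices to show the following: if $E_0$ is a union of $2j$ disjoint bases and $\mathcal P$ is a family of disjoint pairs, then $E_0$ contains $j$ disjoint bases whose union contains no pair of $\mathcal P$.

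Consider two matroids on $E_0$. The independent sets of the first are the unions of $j$ forests, and those of the second are the sets containing no pair of $\mathcal P$. In both, $E_0$ is the union of two independent sets, so each $X\subseteq E_0$ has rank at least $|X|/2$. By Edmonds' theorem there is a common independent set of size $|E_0|/2$. A union of $j$ forests that has this size consists of $j$ disjoint bases.
\end{proof}

The red zones may disconnect the blue structure at places that we do not know in advance, and vice versa. We therefore have to prepare for all small cuts at once. The second lemma shows that a single partition captures all of them, up to a bounded error.

\begin{lem}\label{lem:classes}
Let $t$ be a positive integer, and let $\Gamma$ be a graph of girth larger than $4t$ whose degrees lie between $3$ and $\Delta$. Then $V(\Gamma)$ can be partitioned into \emph{classes}, each containing a cycle, with the following property. For each $X\subseteq V(\Gamma)$ with $|\delta(X)|\le t$ there is a union $X'$ of classes such that $|X\triangle X'|\le 10\Delta t^2$.
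\end{lem}
\begin{proof}
For $Y\subseteq V(\Gamma)$ set $\sigma(Y)=e(Y)-\frac54|Y|$. Call $Y$ \emph{dense} if $|Y|>4t$ and $\sigma(Y)\ge -t$. A non-empty set $Y$ inducing a forest has $\sigma(Y)<-|Y|/4$. Hence each dense set contains a cycle. Moreover, each non-empty set $Y$ that is not dense has $\sigma(Y)<0$, as sets with at most $4t$ nodes induce forests.

A \emph{kernel} is an inclusion-wise minimal dense set. Kernels are connected. Indeed, let $Y'$ be a component of a kernel $Y$ that contains a cycle, and suppose $Y'\ne Y$. Then $|Y'|>4t$ and $\sigma(Y')=\sigma(Y)-\sigma(Y\setminus Y')>-t$, contrary to minimality.

Take a maximal family of pairwise disjoint kernels $Y_1,\dots,Y_m$, and let $U$ be the set of the remaining nodes. No subset of $U$ is dense. So each $U'\subseteq U$ satisfies
\[
|\delta(U')|\ge 3|U'|-2e(U')\ge \tfrac12|U'| .
\]
By the max-flow min-cut theorem, there are paths $P_u$ ($u\in U$), with $P_u$ leading from $u$ to $Y_1\cup\dots\cup Y_m$, such that each edge lies on at most two of them. The $i$-th class consists of $Y_i$ and all $u\in U$ for which $P_u$ ends in $Y_i$.

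Now let $|\delta(X)|\le t$. For each $i$, one of $Y_i\cap X$ and $Y_i\setminus X$ has at most $4t$ nodes. Otherwise, as neither of them is dense, we would have
\[
\sigma(Y_i)\le\sigma(Y_i\cap X)+\sigma(Y_i\setminus X)+t<-t .
\]
Let $X'$ be the union of those classes whose kernel has more than half of its nodes in $X$, and call the nodes of $X\triangle X'$ \emph{misplaced}. Since kernels are connected, $X$ splits at most $t$ of them. Thus at most $4t^2$ nodes of kernels are misplaced. If $u\in U$ is misplaced, then $P_u$ uses an edge of $\delta(X)$ or ends in a misplaced node. This applies to at most $2t+2\Delta\cdot4t^2$ paths. Altogether, $|X\triangle X'|\le 4t^2+2t+8\Delta t^2\le10\Delta t^2$.
\end{proof}

\section{Constructing Hamiltonian Bonds}\label{sec:main}

A \emph{pattern} in a cubic graph is a node set $T$ that induces a tree, together with a red-blue coloring of $T$ in which each monochromatic component has a neighbor outside $T$. A bond \emph{extends} a family of patterns if one of its sides contains all their red nodes and the other contains all their blue nodes.

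\begin{thm}\label{thm:extension}
For each $r\ge2$ there are constants $\rho$ and $k$ with the following property. Let $G$ be a cubic graph of girth at least $k$. Let $\mathcal T$ be a (possibly empty) family of patterns in $G$, each with at most $r$ nodes, whose pairwise distances are at least $\rho$. Call an edge \emph{free} if it has distance at least $\rho$ from every pattern. If each cyclic cut contains at least $k$ free edges, then $G$ has a Hamiltonian bond that extends $\mathcal T$.
\end{thm}
\begin{proof}
With $w$ from Lemma~\ref{lem:frame}, set
\begin{gather*}
z=48w^3r\,2^{8w+2},\qquad \rho=2z+4w,\qquad h=2^{9z^2+2},\qquad t=3zh,\\
s=20wt^2,\qquad D=2^{\rho+3},\qquad k=2^{D+2}(s+1).
\end{gather*}
Then $k$ exceeds each of $100w$, $z+3w$, and $2ws$. The graph $G$ is connected and bridgeless, so it has a $2$-factor. Fix a frame of width $w$.

Let $\Gamma$ be the multigraph whose nodes are the cores and whose edges are the links, each link joining its two adjacent cores. A cycle of length $\ell$ in $\Gamma$ yields a cycle of length at most $2w\ell$ in $G$, contained in the corresponding cores and links. Hence $\Gamma$ has girth larger than $s$. Its degrees lie between $4$ and $2w$, and its components are monochromatic.

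For a pattern or an edge $X$, let $Z_X$ be the zone of the set of all nodes within distance $8w$ of $X$. It has at most $z$ nodes and thus lies within distance $z$ of $X$. Therefore, patterns and edges at pairwise distance at least $\rho$ give a scattered family of zones. For any such family we have:
\begin{enumerate}[(S1)]
\item If both cores of a link lie in zones, then the link and its cores lie in a single zone. Otherwise the link lies outside the zones.
\item Deleting all cores in the zones from $\Gamma$ leaves a graph of minimum degree at least $3$ that contains cores of both colors.
\end{enumerate}
Indeed, since the family is scattered, no path with at most $3w$ nodes outside the zones is joined to the zones by two edges. Together with (Z1) and (Z2) this gives (S1). It also shows that a core outside the zones has at most one link leading to a core in a zone. Finally, $\Gamma$ has a cycle of each color, and by (S1) and $s\ge z$ its cores do not all lie in zones. This gives (S2).

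\medskip
\emph{Step 1: Choosing the zones.}
For each color $c$, let $\Gamma_c$ be the subgraph of $\Gamma$ induced by the cores of color $c$ outside the zones $Z_T$, $T\in\mathcal T$. By (S2), Lemma~\ref{lem:classes} applies to $\Gamma_c$ with $\Delta=2w$. It partitions $V(\Gamma_c)$ into classes, with error bound $10\Delta t^2=s$.

Define $\pi_c\colon V(G)\to V(\Gamma_c)$ as follows. A node on a link that is an edge of $\Gamma_c$ is mapped to one of the two cores of this link. Every other node is mapped to a nearest core of $\Gamma_c$. If $uv$ is a free edge, then no core within distance $3w$ of it lies in the zone of a pattern. So $\pi_c(u)$ and $\pi_c(v)$ are within distance $3w$ of $uv$, and thus
\begin{equation}\label{eq:inzone}
\text{the cores $\pi_c(u)$ and $\pi_c(v)$ lie in $Z_{uv}$.}
\end{equation}

Let $H_c$ be the multigraph on the classes of $\Gamma_c$ that has, for each free edge $uv$, an edge between the classes of $\pi_c(u)$ and $\pi_c(v)$. Each class contains a cycle of $\Gamma_c$, so its preimage under $\pi_c$ contains a cycle of $G$. Hence each cut of $H_c$ with non-empty sides consists of the free edges of a cyclic cut of $G$, and $H_c$ is $k$-edge-connected.

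Put two edges of the disjoint union of $H_{\mathrm{red}}$ and $H_{\mathrm{blue}}$ in conflict if the underlying edges of $G$ have distance less than $\rho$. At most $2^{\rho+2}$ edges of $G$ are this close to a given one, so each edge has at most $D$ conflicts. Lemma~\ref{lem:conflict} with $\tau=s+1$ yields a set $R$ of free edges at pairwise distance at least $\rho$ such that
\begin{equation}\label{eq:crossing}
\text{each cut of $H_c$ with non-empty sides has more than $s$ edges from $R$,}
\end{equation}
for both colors $c$. From now on, the \emph{zones} are the sets $Z_T$ with $T\in\mathcal T$ and the sets $Z_e$ with $e\in R$. We call the latter \emph{switches}. The zones form a scattered family.

\medskip
\emph{Step 2: Coloring the switches.}
Delete from $\Gamma_c$ all cores that lie in switches, and call the resulting components the \emph{$c$-parts}. By (S2), each of them contains a cycle and thus more than $s$ cores. A switch \emph{touches} a part if some link joins a core of the switch to a core of the part. Let $J_c$ be the multigraph on the $c$-parts that has one edge for each switch and each pair of $c$-parts touched by this switch. At most $3z$ links are adjacent to a switch, so each switch contributes at most $9z^2$ edges.

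We claim that $J_c$ is $h$-edge-connected. Otherwise the $c$-parts can be split into non-empty families $\mathcal X$ and $\mathcal Y$ such that fewer than $h$ switches touch parts of both. Let $X\subseteq V(\Gamma_c)$ consist of the cores of the parts in $\mathcal X$, and of the cores of color $c$ in those switches that touch no part in $\mathcal Y$. An edge of $\Gamma_c$ leaving $X$ joins a part in $\mathcal X$ to a switch that also touches a part in $\mathcal Y$. Hence at most $3zh=t$ edges of $\Gamma_c$ leave $X$, and there is a union $X'$ of classes with $|X\triangle X'|\le s$.

Both $X$ and its complement contain a part, so $\emptyset\neq X'\neq V(\Gamma_c)$. By \eqref{eq:crossing} there are more than $s$ edges $uv\in R$ such that $X'$ contains exactly one of $\pi_c(u)$ and $\pi_c(v)$. By \eqref{eq:inzone}, $X$ contains both or none of these two cores. So more than $s$ switches contain a core of $X\triangle X'$. Since the switches are disjoint, this is a contradiction, and the claim follows.

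Put an edge of $J_{\mathrm{red}}$ in conflict with an edge of $J_{\mathrm{blue}}$ if they come from the same switch. As $h=2^{9z^2+2}$, Lemma~\ref{lem:conflict} with $\tau=1$ gives spanning trees of $J_{\mathrm{red}}$ and $J_{\mathrm{blue}}$ that use disjoint sets of switches. Color all nodes of a switch red if it is used by the first tree, and blue otherwise.

\medskip
\emph{Step 3: Coloring the zones of patterns.}
For $T\in\mathcal T$, the graph $G[Z_T]$ is a tree. Give each of its nodes the color of the nearest node of $T$ in this tree. All zones are now colored. In what follows, the color of a core always means its color in the frame.

Let $Y$ be a monochromatic component of a zone $Z$, and let $c$ be its color. We claim that $Y$ contains a core of color $c$ that is joined by a link to a $c$-part.

We first choose a set $Y_0\subseteq Y$ that contains a core of color $c$. If $Z$ is a switch, take $Y_0=Z$ and recall \eqref{eq:inzone}. If $Z=Z_T$, then by the definition of a pattern there is an edge $xy$ with $x\in T\cap Y$ and $y\notin T$. Let $Y_0$ be the component of $G[Z\setminus T]$ containing $y$. Then $Y_0\subseteq Y$, and $xy$ is the only edge between $Y_0$ and $Z\setminus Y_0$. Since $G$ is cubic and the tree $G[Z]$ contains all nodes within distance $8w$ of $T$, the set $Y_0$ contains a node $v$ at distance $5w$ from $T$. Take a core of color $c$ within distance $3w$ of $v$. This core and a shortest path from $v$ to it lie in $Z$ and avoid $T$. So the core lies in $Y_0$.

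The cores of color $c$ contained in $Y_0$ induce a forest in $\Gamma$, as there are at most $z$ of them. Hence one of them has at least three links to cores not contained in $Y_0$. Let $I$ be such a link and $C$ its other core. If $C$ lies in a zone, then $I\cup C\subseteq Z$ by (S1). This is impossible if $Z$ is a switch, and forces $x\in I\cup C$ if $Z=Z_T$. The sets $I\cup C$ are disjoint for different links $I$. So for one of these links, $C$ lies outside the zones and thus in a $c$-part. This proves the claim.

\medskip
\emph{Step 4: Building the trees.}
The \emph{$c$-units} are the cores of color $c$ outside the zones, and the monochromatic components of color $c$ of the zones. Each induces a tree in $G$. By (F1), (Z2), and the distance between zones, no two $c$-units are adjacent. Consider the multigraph on the $c$-units whose edges are those links outside the zones whose two cores lie in $c$-units. It is connected: each $c$-part is connected, the $c$-parts are joined through switches by Step~2, and every other $c$-unit is attached to a $c$-part by Step~3.

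Choose a spanning tree of this multigraph, and give color $c$ to all $c$-units and to the links of this tree. No link is chosen for both colors. By (F1), (Z2), and the girth, a chosen link is adjacent to no other link, and is joined to the union of all cores and zones by exactly two edges, one to each of its cores. Hence both color classes induce trees. This tree coloring agrees with the patterns and satisfies the assumptions of Proposition~\ref{prop:complete}, so it extends to a Hamiltonian bond.
\end{proof}

\begin{thm}[Weak form of Jaeger's conjecture]\label{thm:main}
There is a constant $k_0$ such that every cyclically $k_0$-edge-connected cubic graph has a Hamiltonian bond. In other words, if such a graph has $n$ nodes, then its largest bond has exactly $\frac n2+2$ edges.
\end{thm}
\begin{proof}
The cubic graphs with fewer than eight nodes are $K_4$, $K_{3,3}$, and the prism, and each can be split into two induced paths. For all other graphs, combine Observation~\ref{obs:girth} with Theorem~\ref{thm:extension} for $r=2$ and $\mathcal T=\emptyset$.
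\end{proof}

\section{Facets, Algorithms, and Random Graphs}\label{sec:consequences}

Theorem~\ref{thm:main} says that the inequality $\sum_{e\in E}x_e\le\frac n2+2$ is tight for $\Bond(G)$. Prescribing patterns shows that the corresponding face is as large as possible.

\begin{thm}\label{thm:facet}
There is a constant $k_1$ such that for every cyclically $k_1$-edge-connected cubic graph $G=(V,E)$ on $n\ge8$ nodes, the inequality $\sum_{e\in E}x_e\le\frac n2+2$ defines a facet of $\Bond(G)$.
\end{thm}
\begin{proof}
Take $\rho$ and $k$ from Theorem~\ref{thm:extension} for $r=6$, and set $k_1=k+5\cdot2^{\rho+2}$. At most $5\cdot 2^{\rho+2}$ edges have distance less than $\rho$ from a tree on six nodes. Hence every single pattern on six nodes extends to a Hamiltonian bond.

Let $a^{\mathsf T}x=b$ be an equation satisfied by the incidence vectors of all Hamiltonian bonds. Since $\Bond(G)$ is full-dimensional, it suffices to show that all entries of $a$ are equal. Let $u$ be a node with neighbors $u_1,u_2,v$, and let $v_1,v_2$ be the other neighbors of $v$. Coloring $u,u_1,v_1$ red and $v,u_2,v_2$ blue gives a pattern, which we extend to a Hamiltonian bond. Then $u$ and $v$ are leaves of their trees, and exchanging their colors gives another Hamiltonian bond. Comparing the two yields
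\[
a_{uu_2}+a_{vv_1}=a_{uu_1}+a_{vv_2}.
\]
The same argument with $v_1$ and $v_2$ interchanged gives $a_{uu_2}+a_{vv_2}=a_{uu_1}+a_{vv_1}$. Adding both equations, we get $a_{uu_1}=a_{uu_2}$. As $G$ is connected, the claim follows.
\end{proof}

Next, we observe that our construction is efficient.

\begin{thm}
A Hamiltonian bond of a cyclically $k_0$-edge-connected cubic graph can be computed in deterministic polynomial time. In particular, unweighted \MB{} can be solved in polynomial time on these graphs.
\end{thm}
\begin{proof}
All parameters in the proof of Theorem~\ref{thm:main} are constants. In Lemma~\ref{lem:frame}, each bad event depends on a constant number of finitely valued labels, the dependency graph has constant degree, and for large $\kappa$ the condition of the Local Lemma holds with a factor $2$ to spare. In this situation the algorithm of Moser and Tardos \cite[Theorem~1.4]{MT} finds a good labeling in deterministic polynomial time.

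In Lemma~\ref{lem:classes}, we can test whether a set has a dense subset by maximizing the supermodular function $\sigma$ over those of its subsets that contain $4t+1$ given nodes, for all choices of these nodes. Deleting nodes as long as a dense subset remains produces a kernel.

The other steps are explicit, or use the standard polynomial algorithms for matchings, edge colorings, flows, matroid union, and matroid intersection \cite{Schrijver}.
\end{proof}

A random cubic graph contains a triangle with probability bounded away from zero, so Theorem~\ref{thm:main} does not apply to it directly. Patterns allow us to remove the short cycles.

\begin{thm}
The probability that a uniformly random cubic graph on $n$ labeled nodes has a Hamiltonian bond tends to $1$ as the even number $n$ tends to infinity.
\end{thm}
\begin{proof}
Take $\rho$ and $k$ from Theorem~\ref{thm:extension} for $r=2$, and call a cycle \emph{short} if its length is less than $2k$. We use three known facts on a random cubic graph $G=(V,E)$, see \cite{Wormald} for the first two and \cite{Bollobas} for the third.
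\begin{enumerate}[(i)]
\item For each $\eta>0$ there is an $m$ such that, for large $n$, with probability at least $1-\eta$ there are at most $m$ short cycles.
\item For each fixed $\ell$, with probability tending to $1$, no connected subgraph on at most $\ell$ nodes contains two distinct cycles.
\item There is an $\alpha>0$ such that, with probability tending to $1$, all $X\subseteq V$ satisfy $|\delta(X)|\ge\alpha\min\{|X|,|V\setminus X|\}$.
\end{enumerate}
Fix $\eta$ and $m$, set $b=(k+m+m2^{\rho+2})/\alpha$, and let $\ell$ be large in terms of $b$, $k$, and $\rho$. It suffices to find a Hamiltonian bond in every $G$ with these three properties.

By (ii), the short cycles are far apart. From each of them delete one edge $uv$, and suppress the resulting nodes $u$ and $v$ of degree $2$. This gives a cubic graph $G'$. A cycle of $G'$ corresponds to a cycle of $G$ that is at most twice as long and is not short. So $G'$ has girth at least $k$. For each deleted edge $uv$, take as a pattern the edge created by suppressing $u$, with differently colored end nodes. These patterns have pairwise distance at least $\rho$.

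Let $\delta(X)$ be a cyclic cut of $G'$, with $X$ its smaller side. Assume first that $|X|\ge b$. Placing each suppressed node on the side of an end node of its new edge gives a cut of $G$ with at most $|\delta(X)|+m$ edges. By (iii) we get $|\delta(X)|\ge k+m2^{\rho+2}$, so at least $k$ of these edges are free. Now assume that $|X|<b$, and let $X_0$ be a component of $G'[X]$ that contains a cycle. By (ii), this is the only cycle in $X_0$, and $X_0$ has distance more than $\rho$ from all patterns. Hence $\delta(X_0)\subseteq\delta(X)$ consists of $|X_0|\ge k$ free edges.

By Theorem~\ref{thm:extension}, $G'$ has a Hamiltonian bond extending the patterns. Transfer its coloring to $G$. For each deleted edge $uv$, give $v$ the color of one of its two neighbors other than $u$. This subdivides a tree edge or adds a leaf, so we obtain a tree coloring of $G$. The only uncolored nodes are the nodes $u$. They are gates, and Lemma~\ref{lem:path} completes the proof.
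\end{proof}

\section{Conclusion}

We have shown that constant cyclic edge-connectivity forces a cubic graph to split into two induced trees. On such graphs the elementary upper bound for \MB{} is attained, an optimal bond can be found efficiently, and the bound defines a facet of the bond polytope.

We made no attempt to optimize $k_0$. Our frames need large girth, so reaching the conjectured value $4$ will require further ideas. A natural intermediate goal is to separate the two roles of the hypothesis.

\begin{question}
Does every cyclically $4$-edge-connected cubic graph of sufficiently large girth have a Hamiltonian bond?
\end{question}

On the polyhedral side, Theorem~\ref{thm:facet} suggests the following.

\begin{question}
For which graphs $G=(V,E)$ does $\sum_{e\in E}x_e\le|E|-|V|+2$ define a facet of $\Bond(G)$?
\end{question}

{\footnotesize
\begin{thebibliography}{VBFM05}

\bibitem[AB06]{AB}
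R.~Aharoni and E.~Berger.
The intersection of a matroid and a simplicial complex.
\emph{Trans. Amer. Math. Soc.} 358:4895--4917, 2006.

\bibitem[AS16]{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem[AVB+09]{AVBFM}
R.~E.~L. Aldred, D.~Van Dyck, G.~Brinkmann, V.~Fack, and B.~D. McKay.
Graph structural properties of non-Yutsis graphs allowing fast recognition.
\emph{Discrete Appl. Math.} 157:377--386, 2009.

\bibitem[Bol88]{Bollobas}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
\emph{European J. Combin.} 9:241--244, 1988.

\bibitem[CGK14]{CGK}
K.~Censor-Hillel, M.~Ghaffari, and F.~Kuhn.
A new perspective on vertex connectivity.
In \emph{Proc. SODA}, 2014.

\bibitem[CJN20]{CJN}
M.~Chimani, M.~Juhnke-Kubitzke, and A.~Nover.
On the bond polytope. arXiv:2012.06288, 2020.

\bibitem[Cos17]{Costalonga}
J.~P. Costalonga.
A note on construction of dual-Hamiltonian graphs. arXiv:1712.02377, 2017.

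\bibitem[DDW16]{DDW}
G.~Ding, S.~Dziobiak, and H.~Wu.
Large $W_k$- or $K_{3,t}$-minors in 3-connected graphs.
\emph{J. Graph Theory} 82:207--217, 2016.

\bibitem[DEH+21]{Duarte}
G.~L. Duarte, H.~Eto, T.~Hanaka, Y.~Kobayashi, Y.~Kobayashi, D.~Lokshtanov, L.~L.~C. Pedrosa, R.~C.~S. Schouery, and U.~S. Souza.
Computing the largest bond and the maximum connected cut of a graph.
\emph{Algorithmica} 83:1421--1458, 2021.

\bibitem[Jae74]{Jaeger}
F.~Jaeger.
On vertex-induced forests in cubic graphs.
In \emph{Proc. 5th Southeastern Conference on Combinatorics, Graph Theory and Computing}, pages 501--512, 1974.

\bibitem[KO04]{KO}
D.~K\"uhn and D.~Osthus.
Induced subdivisions in $K_{s,s}$-free graphs of large average degree.
\emph{Combinatorica} 24:287--304, 2004.

\bibitem[KT26]{KT}
P.~Kolman and H.~R. Tiwary.
Bond polytope under vertex- and edge-sums. arXiv:2601.11119, 2026.

\bibitem[Mad72]{Mader}
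W.~Mader.
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte.
\emph{Abh. Math. Sem. Univ. Hamburg} 37:86--97, 1972.

\bibitem[MT10]{MT}
R.~A. Moser and G.~Tardos.
A constructive proof of the general Lov\'asz Local Lemma.
\emph{J. ACM} 57(2), Article 11, 2010.

\bibitem[NS\v{S}23]{NSS}
R.~Nedela, M.~Seifrtov\'a, and M.~\v{S}koviera.
Decycling cubic graphs. arXiv:2309.11606, 2023.

\bibitem[PS75]{PS}
C.~Payan and M.~Sakarovitch.
Ensembles cycliquement stables et graphes cubiques.
\emph{Cahiers Centre \'Etudes Rech. Op\'er.} 17:319--343, 1975.

\bibitem[Sch03]{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem[VBFM05]{VBFM}
D.~Van Dyck, G.~Brinkmann, V.~Fack, and B.~D. McKay.
To be or not to be Yutsis: Algorithms for the decision problem.
\emph{Comput. Phys. Commun.} 173:61--70, 2005.

\bibitem[Whi31]{Whitney}
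H.~Whitney.
A theorem on graphs.
\emph{Ann. of Math.} 32:378--390, 1931.

\bibitem[Wor99]{Wormald}
N.~C. Wormald.
Models of random regular graphs.
In \emph{Surveys in Combinatorics}, pages 239--298. Cambridge University Press, 1999.

\end{thebibliography}
}
\end{document}
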